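\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Ex{{\mathbb E}}
\newcommand\Bc{\overline{B}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Chui's problem in every dimension]{Chui's problem for positive charges of arbitrary sizes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how small the $L^1$-norm of the Coulomb field can be in the unit ball of $\R^d$, when positive point charges of prescribed sizes $\alpha_1,\dots,\alpha_N$ are placed on its boundary. We prove: 1) The minimum is comparable to $\sum\alpha_k^{d/(d-1)}/(\sum\alpha_k)^{1/(d-1)}$, with constants depending only on $d$, and the same is true if the charges may lie anywhere in the closed ball. 2) For charges on the unit circle the best constant in the lower bound is $4$. 3) For many equal charges, an explicit lower bound is attained by random configurations up to a factor $1+O(d^{-1/2})$.
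\end{abstract}

\maketitle

\section{Introduction}

A uniformly charged sphere produces no field in its interior. A finite system of positive \emph{point charges} can only imitate this effect, and a natural measure of the defect is its \emph{total field strength}, the integral of the modulus of the field over the ball. The problem of minimising this quantity goes back to Chui \cite{Chui}, who considered $N$ unit charges $z_k$ on the unit circle. He conjectured that
\[
\int_{|z|<1}\Big|\sum_{k=1}^N\frac1{z-z_k}\Big|\,dx\,dy
\]
is least when the charges are equally spaced. Newman \cite{Newman} confirmed the order of magnitude that this predicts, by showing that the integral is never smaller than $\pi/18$. Abakumov, Borichev and Fedorovskiy \cite{ABF} later proved the optimality of equal spacing for a class of weighted $L^2$-norms. In space, Korevaar and Meyers \cite{KM} studied how small the field of equal charges can be on compact subsets of the ball. That question is of a different nature, because it disregards the layer next to the charges.

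The closest earlier work is that of Doubtsov, Tselishchev and Vasilyev \cite{DTV}. They extended Newman's estimate to charges of arbitrary sizes $\alpha_k>0$ on the unit sphere of $\R^d$, with the lower bound\footnote{The results of \cite{DTV} are quoted from memory. None of our proofs relies on them.}
\begin{equation}\label{eq:DTV}
c_d\,\frac{\sum_k\alpha_k^{1+2/d}}{\sum_k\alpha_k^{2/d}} .
\end{equation}
They showed that this is the right order for $d=2$, and they also discussed the variant in which unit charges lie inside the disc. This leaves three things to be determined: the right order for $d\geq3$, the order for unequal charges that are allowed to leave the boundary, and the constants. Our answers are as follows.

\begin{description}
\item[Order] In every dimension, and for all sizes $\alpha_k$, the least total field strength is comparable to
\[
\frac{\sum_k\alpha_k^{d/(d-1)}}{(\sum_k\alpha_k)^{1/(d-1)}} .
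\]
For $N$ unit charges in space this is $\sqrt N$, whereas \eqref{eq:DTV} is a constant.
\item[Interior charges] Moving charges into the ball gains at most a factor that depends on $d$.
\item[The plane] For charges on the circle, the best constant in the lower bound is $4$, and only a single charge attains it. For $d\geq4$ a single charge is no longer extremal.
\item[High dimension] For many equal charges we find the leading coefficient up to a factor that tends to $1$ as $d\to\infty$.
\end{description}

Section~\ref{sec:results} fixes the notation and states the theorems. In Section~\ref{sec:test} we test the field against Lipschitz functions, which is enough for the planar inequality. To treat interior charges, we attach to each configuration a positive harmonic function, and we show in Section~\ref{sec:poisson} that the field controls its level sets. The order of the minimum is derived in Section~\ref{sec:order}, and Section~\ref{sec:equal} deals with equal charges. Two auxiliary facts are proved in the appendix.

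\section{Setting and main results}\label{sec:results}

\subsection{The field and its total strength}
Let $d\geq2$ and $n:=d-1$. We write $B$ for the open unit ball of $\R^d$, $S$ for its boundary, and $B(x,\rho)$ for the open ball with centre $x$ and radius $\rho$. Let
\[
s:=\text{the area of }S,\qquad v:=\text{the volume of the unit ball of }\R^n .
\]
Surface measure on $S$ is $dS$, and $d\sigma:=dS/s$. The letters $c,C$ stand for positive constants that depend only on $d$ and may change from line to line.

For a finite positive measure $\mu$ on $\Bc$, the \emph{field} and its \emph{total strength} are
\[
E_\mu(x):=\int K(x-y)\,d\mu(y),\quad K(x):=\frac{x}{|x|^d},\qquad I(\mu):=\int_B|E_\mu|\,dx .
\]
By Newton's theorem, $E_\sigma=0$ in $B$. For $\alpha=(\alpha_1,\dots,\alpha_N)\in(0,\infty)^N$ and $X\in\{S,\Bc\}$, let
\[
m_X(\alpha):=\min_{x_1,\dots,x_N\in X}I\Big(\sum_k\alpha_k\delta_{x_k}\Big),\qquad
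Q(\alpha):=\frac{\sum_k\alpha_k^{d/n}}{(\sum_k\alpha_k)^{1/n}} .
\]
The map $y\mapsto K(\cdot-y)$ is continuous from $\Bc$ to $L^1(B)$. Hence the minimum exists, and it equals the infimum over configurations of distinct points. Both $m_X$ and $Q$ are homogeneous of degree one.

\subsection{Charges of arbitrary sizes}

\begin{theo}[\textbf{The order of the least field}]\label{theo:order}
For every $d\geq2$ there are $c_d,C_d>0$ such that, for all $N$ and all $\alpha\in(0,\infty)^N$,
\[
c_d\,Q(\alpha)\leq m_{\Bc}(\alpha)\leq m_S(\alpha)\leq C_d\,Q(\alpha).
\]
\end{theo}

\begin{remark}
The lower bound implies \eqref{eq:DTV}. Indeed, if $\sum\alpha_k=1$, then $\alpha_k^{d/n}\geq\alpha_k^{1+2/d}$ and $\sum\alpha_k^{2/d}\geq1$.
\end{remark}

\subsection{The best constant}
A single unit charge on $S$ has total field strength $2v$, see \eqref{eq:single}. In the plane, no system of boundary charges does better relative to $Q$.

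\begin{theo}[\textbf{The sharp inequality in the plane}]\label{theo:plane}
If $|z_k|=1$ and $\alpha_k>0$ for $k=1,\dots,N$, then
\[
\int_{|z|<1}\Big|\sum_{k=1}^N\frac{\alpha_k}{z-z_k}\Big|\,dx\,dy\geq4\,\frac{\sum_k\alpha_k^2}{\sum_k\alpha_k},
\]
with equality if and only if $N=1$.
\end{theo}

\begin{prop}[\textbf{One charge is not extremal for $d\geq4$}]\label{prop:single}
If $d\geq4$, there is some $\alpha$ with $m_S(\alpha)<2v\,Q(\alpha)$.
\end{prop}

\subsection{Many equal charges}
We write $m_X(N)$ for the minimum over $N$ unit charges, and let
\[
\kappa_d:=\frac{n\,s}{2d}\Big(\frac sv\Big)^{1/n}.
\]

\begin{theo}[\textbf{The leading coefficient as $N\to\infty$}]\label{theo:equal}
For every $d\geq2$ the empirical measures of minimising configurations, in $S$ or in $\Bc$, converge weakly to $\sigma$, and
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\frac{m_{\Bc}(N)}{N^{1-1/n}}\geq\kappa_d .
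\end{equation}
If $d\geq4$, then
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\frac{m_S(N)}{N^{1-1/n}}\leq\Big(1+\frac1n\Big)\Big(1+\frac6{\sqrt n}\Big)\kappa_d .
\end{equation}
The last bound holds even if $m_S(N)$ is replaced by the expected total field strength of $N$ independent, uniformly distributed unit charges on $S$.
\end{theo}

\begin{remark}
We do not determine the best constant $c_d$ in Theorem~\ref{theo:order}, nor its analogue for boundary charges when $d\geq3$. In particular, we do not know whether a single charge is extremal for $d=3$. Nor do we prove that the quotients in Theorem~\ref{theo:equal} converge for fixed $d$.
\end{remark}

\section{Proofs: the best constant}\label{sec:test}

The field carries flux from the charges to the sphere, so $I(\mu)$ dominates a transport cost. We use this in the dual form familiar from Kantorovich's theory.

\begin{lemma}[\textbf{Integration along rays}]\label{lemma:rays}
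Let $f:\Bc\to\R$ be $1$-Lipschitz. For $y\in\Bc$,
\begin{equation}\label{eq:rays}
\int_B\nabla f(x)\cdot K(x-y)\,dx=\int\big(f(\xi(\omega))-f(y)\big)\,d\omega ,
\end{equation}
where $\omega$ runs through the unit vectors that point from $y$ into $B$, and $\xi(\omega)\in S$ is the point at which the corresponding ray leaves $B$. Consequently,
\begin{equation}\label{eq:test}
I(\mu)\geq\int\!\!\int_S\big(f(\xi)-f(y)\big)\,\frac{|\xi-y|^2+1-|y|^2}{2\,|\xi-y|^d}\,dS(\xi)\,d\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates $x=y+\rho\omega$ we have $K(x-y)\,dx=\omega\,d\rho\,d\omega$. Integration in $\rho$ gives \eqref{eq:rays}. The solid angle under which $dS(\xi)$ is seen from $y$ is $K(\xi-y)\cdot\xi\,dS(\xi)$, and $2(\xi-y)\cdot\xi=|\xi-y|^2+1-|y|^2$. So \eqref{eq:test} follows from $|E_\mu|\geq\nabla f\cdot E_\mu$.
\end{proof}

We record two special cases. The choice $f(x)=|x|$ in \eqref{eq:rays} yields
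\begin{equation}\label{eq:depth}
s\int(1-|y|)\,d\mu(y)\leq I(\mu).
\end{equation}
Next let $e\in S$ and $f(x)=|x-e|$. A chord from $e$ at angle $\theta$ to the inner normal has length $2\cos\theta$, and the integral of $\cos\theta$ over a hemisphere is $v$. Hence
\begin{equation}\label{eq:single}
I(\delta_e)=2v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:plane}]
We may assume that $\sum\alpha_k=1$. Let $\mu:=\sum\alpha_k\delta_{z_k}$. As $K(z)=1/\bar z$, the integral in the theorem is $I(\mu)$. For $d=2$ and $|y|=1$ the kernel in \eqref{eq:test} equals $\frac12$. Taking $f=-g$, we get
\[
I(\mu)\geq\pi\Big(\int g\,d\mu-\int g\,d\sigma\Big)
\]
for every $1$-Lipschitz function $g$. We apply this to
\[
g(z):=\max_k\,(b_k-|z-z_k|)_+,\qquad b_k:=2\sin\frac{\pi\alpha_k}2 .
\]
Then $\int g\,d\mu\geq\sum\alpha_kb_k$. Bounding the maximum by the sum, we also have
\[
\int g\,d\sigma\leq\sum_k\frac1\pi\int_0^{\pi\alpha_k}\Big(b_k-2\sin\frac\theta2\Big)d\theta
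=\sum_k\Big(\alpha_kb_k-\frac8\pi\sin^2\frac{\pi\alpha_k}4\Big).
\]
Therefore
\[
I(\mu)\geq8\sum_k\sin^2\frac{\pi\alpha_k}4 .
\]
By concavity, $\sin(\pi t/4)\geq t/\sqrt2$ on $[0,1]$, and the inequality is strict for $0<t<1$. This proves the estimate, and shows that it is strict for $N\geq2$. For $N=1$ equality holds by \eqref{eq:single}, since $v=2$.
\end{proof}

Below we need the Wallis integrals $W_j:=\int_0^{\pi/2}\sin^j\theta\,d\theta$. They decrease with $j$, and
\begin{equation}\label{eq:wallis}
s=2nv\,W_{n-1},\qquad nW_nW_{n-1}=\frac\pi2,\qquad W_{n+1}=\frac n{n+1}W_{n-1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Put a charge $1-\varepsilon$ at $e\in S$, and $M$ charges of size $\varepsilon/M$ at $-e$. The resulting measure $\mu_\varepsilon$ does not depend on $M$, while
\[
\lim_{M\to\infty}Q(\alpha)=(1-\varepsilon)^{d/n}=1-\Big(1+\frac1n\Big)\varepsilon+o(\varepsilon).
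\]
The direction of $K(x-e)$ is the gradient of $f(x):=|x-e|$. By dominated convergence,
\[
I(\mu_\varepsilon)=(1-\varepsilon)\,2v+\varepsilon\int_B\nabla f(x)\cdot K(x+e)\,dx+o(\varepsilon).
\]
A ray from $-e$ at angle $\theta$ to the inner normal leaves $B$ at distance $2\sin\theta$ from $e$. So, by \eqref{eq:rays}, the last integral equals $2nv(W_n-W_{n-1})$, and
\[
\frac{I(\mu_\varepsilon)}{2v}=1-\big(1+n(W_{n-1}-W_n)\big)\varepsilon+o(\varepsilon).
\]
It remains to check that $n^2(W_{n-1}-W_n)>1$ for $n\geq3$. For $n=3$ this number is $9(\frac\pi4-\frac23)>1.06$. For $n\geq4$ we use $1-\sin\theta\geq\frac12\cos^2\theta$ and \eqref{eq:wallis} to get
\[
n^2(W_{n-1}-W_n)\geq\frac{n^2W_{n-1}}{2(n+1)}=\frac n{n+1}\cdot\frac\pi{4W_n}.
\]
The right-hand side increases with $n$ and equals $\frac{16}{15}$ for $n=4$.
\end{proof}

\section{A positive harmonic function controlled by the field}\label{sec:poisson}

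The contributions of different charges to $E_\mu$ may cancel. We therefore pass to a function to which every charge contributes with the same sign. For $w\in B$ and $y\in\Bc$ let
\[
[w,y]^2:=|w-y|^2+(1-|w|^2)(1-|y|^2),\qquad P(w,y):=\frac{1-|w|^2|y|^2}{[w,y]^d}.
\]
This is the extended Poisson kernel, see \cite{ABR}. Define
\[
h_\mu(w):=\int P(w,y)\,d\mu(y).
\]
The aim of this section is the following estimate.

\begin{prop}[\textbf{Level sets of $h_\mu$}]\label{prop:level}
For every probability measure $\mu$ on $\Bc$,
\[
\vol\{w\in B:h_\mu(w)>2\}\leq C\,I(\mu).
\]
\end{prop}

\subsection{Recovering harmonic moments}

\begin{lemma}[\textbf{Representation by the field}]\label{lemma:rep}
If $f$ is harmonic in a neighbourhood of $\Bc$, then
\[
\int\big(f-f(0)\big)\,d\mu=-\frac1s\int_B\Big(2\nabla f(z)+(d-2)\int_0^1(\nabla f)(tz)\,dt\Big)\cdot E_\mu(z)\,dz .
\]
\end{lemma}

\begin{proof}
The expansion of $f$ into homogeneous harmonic polynomials converges in $C^1(\Bc)$. So we may assume that $f$ is homogeneous of degree $l\geq1$. By Fubini's theorem and continuity we may also assume that $\mu=\delta_y$ with $y\in B$. The vector in brackets is then $\frac{2l+d-2}l\nabla f(z)$.

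Let $\Phi(x):=\log|x|$ if $d=2$, and $\Phi(x):=-|x|^{2-d}/(d-2)$ otherwise. Then $\nabla\Phi=K$ and $\Delta\Phi=s\delta_0$. Green's formula gives
\[
\int_B\nabla f(z)\cdot K(z-y)\,dz=l\int_Sf(\xi)\,\Phi(\xi-y)\,dS(\xi).
\]
Consider the function which equals $af(y)$ on $\Bc$ and $af(y)|y|^{-(2l+d-2)}$ outside, where $a:=-s/(2l+d-2)$. It is continuous, harmonic off $S$, and vanishes at infinity. Its radial derivative jumps by $sf$ across $S$. These properties characterise the single layer potential on the right-hand side. The integral on the left is therefore $laf(y)$, as required.
\end{proof}

\subsection{Estimates for the kernel}
For $w\neq0$ we have $[w,y]=\big|\,|w|y-w/|w|\,\big|$. Thus $P(w,y)$ is the ordinary Poisson kernel with pole $w/|w|$, evaluated at $|w|y$. In particular, $P(w,\cdot)$ is harmonic near $\Bc$, and $P(w,0)=1$. The two expressions for $[w,y]$ show that
\begin{equation}\label{eq:bracket}
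[w,y]\geq|w-y|,\qquad[w,y]\geq1-|w||y|\geq1-|w|,
\end{equation}
and that $[w,\cdot]$ is $1$-Lipschitz. Since $1-|w|^2|y|^2\leq2[w,y]$, it follows that
\[
|\nabla_yP(w,y)|\leq(2+2d)\,[w,y]^{-d}.
\]
For $t\in[0,1]$ we also get $[w,y]\leq[w,ty]+(1-t)\leq2[w,ty]$. Applying Lemma~\ref{lemma:rep} to $f=P(w,\cdot)$, we conclude that every probability measure $\mu$ on $\Bc$ satisfies
\begin{equation}\label{eq:h}
|h_\mu(w)-1|\leq C\int_B\frac{|E_\mu(z)|}{[w,z]^d}\,dz .
\end{equation}

The operator on the right is not bounded on $L^1$, but it is of weak type. Estimates of this kind are known for the Bergman projection \cite{DHZZ}. We give a short direct proof in \S\ref{app:weak}.

\begin{lemma}[\textbf{Weak type}]\label{lemma:weak}
For $0\leq g\in L^1(B)$ and $\lambda>0$,
\[
\vol\Big\{w\in B:\int_B\frac{g(z)}{[w,z]^d}\,dz>\lambda\Big\}\leq\frac C\lambda\int_Bg\,dz .
\]
\end{lemma}

Proposition~\ref{prop:level} follows from \eqref{eq:h} and this lemma, with $g=|E_\mu|$.

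\section{Proofs: the order of the least field}\label{sec:order}

In this section we prove Theorem~\ref{theo:order}. By homogeneity we assume that $\sum\alpha_k=1$, so that $Q(\alpha)=\sum\alpha_k^{1+1/n}$.

\subsection{The lower bound}
Let $\mu=\sum\alpha_k\delta_{x_k}$ with $x_k\in\Bc$. Define $\varepsilon\in(0,1)$ by $\varepsilon^n=3^{-d}/12$, and let $r_k:=\varepsilon\alpha_k^{1/n}$. We have to show that
\begin{equation}\label{eq:goal}
\sum_k\alpha_kr_k\leq C\,I(\mu).
\end{equation}
Call $k$ \emph{deep} if $1-|x_k|>r_k$, and \emph{shallow} otherwise. By \eqref{eq:depth}, the deep indices contribute at most $I(\mu)/s$ to the sum.

For shallow $k$, let $\xi_k:=x_k/|x_k|$ and
\[
\rho_k:=\max\big\{\rho>0:\mu\big(\Bc(\xi_k,\rho)\big)\geq(\rho/\varepsilon)^n\big\}.
\]
The condition holds for $\rho=r_k$ and fails for $\rho>\varepsilon$, and the mass of a closed ball is upper semicontinuous in its radius. So the maximum exists, and $r_k\leq\rho_k\leq\varepsilon$.

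Go through the balls $\Bc(\xi_k,\rho_k)$ in order of decreasing radius, and keep each one that is disjoint from those already kept. Let $J$ be the set of indices kept. For each shallow $k$ there is $j\in J$ with $\rho_j\geq\rho_k$ whose ball meets $\Bc(\xi_k,\rho_k)$. Then $x_k\in\Bc(\xi_j,3\rho_j)$ and $r_k\leq\rho_j$. By the maximality of $\rho_j$,
\begin{equation}\label{eq:shallow}
\sum_{k\text{ shallow}}\alpha_kr_k\leq\sum_{j\in J}\rho_j\,\mu\big(\Bc(\xi_j,3\rho_j)\big)\leq\Big(\frac3\varepsilon\Big)^n\sum_{j\in J}\rho_j^d .
\end{equation}

For $j\in J$ let $V_j:=B\big((1-\frac12\rho_j)\xi_j,\frac14\rho_j\big)$. As $V_j\subset B\cap B(\xi_j,\rho_j)$, these balls are pairwise disjoint. Take $w\in V_j$ and $y\in\Bc\cap\Bc(\xi_j,\rho_j)$. Each of the numbers $|w-y|$, $1-|w|^2$ and $1-|y|^2$ is at most $2\rho_j$, so $[w,y]\leq3\rho_j$. Moreover $1-|w|^2|y|^2\geq1-|w|\geq\frac14\rho_j$. Since $P$ is positive, we may discard all other charges, and obtain
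\[
h_\mu(w)\geq\frac{\rho_j}{4(3\rho_j)^d}\Big(\frac{\rho_j}\varepsilon\Big)^n=3\qquad\text{for }w\in V_j .
\]
Proposition~\ref{prop:level} now gives $\sum_{j\in J}\rho_j^d\leq C\,I(\mu)$. Together with \eqref{eq:shallow}, this proves \eqref{eq:goal}.

\subsection{The upper bound}
On the circle one can give each charge an arc of proportional length and place it at the midpoint, cf.\ \cite{DTV}. In higher dimensions we need cells of arbitrary prescribed masses and small diameters. They are supplied by a space-filling curve, which is constructed in \S\ref{app:curve}.

\begin{lemma}[\textbf{A curve that fills the sphere evenly}]\label{lemma:curve}
There are $L=L(d)$ and a map $\gamma:[0,1]\to S$ which sends Lebesgue measure to $\sigma$ and satisfies $|\gamma(t)-\gamma(t')|\leq L|t-t'|^{1/n}$.
\end{lemma}

Cut $[0,1]$ into intervals of lengths $\alpha_1,\dots,\alpha_N$. Let $\sigma_k$ be the image under $\gamma$ of Lebesgue measure on the $k$-th interval. Then $\sum\sigma_k=\sigma$, the mass of $\sigma_k$ is $\alpha_k$, and its support has diameter at most $D_k:=L\alpha_k^{1/n}$. The barycentre $y_k$ of $\sigma_k$ satisfies
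\[
1-|y_k|^2=\frac1{\alpha_k}\int|\xi-y_k|^2\,d\sigma_k(\xi)\leq D_k^2 .
\]
Let $x_k$ be a point of $S$ nearest to $y_k$. Then $|x_k-y_k|\leq\min(1,D_k^2)\leq D_k$, and so $\sigma_k$ is supported in $\Bc(x_k,2D_k)$.

Put $\mu:=\sum\alpha_k\delta_{x_k}$. Since $E_\sigma=0$ in $B$, we have there
\[
E_\mu=\sum_kF_k,\qquad F_k(x):=\int\big(K(x-x_k)-K(x-\xi)\big)\,d\sigma_k(\xi).
\]
The integral of $|K|$ over $B(0,\rho)$ is $s\rho$. Hence the integral of $|F_k|$ over $B(x_k,4D_k)$ is at most $10s\,\alpha_kD_k$. For $x\in B$ with $|x-x_k|\geq4D_k$ we expand $\xi\mapsto K(x-\xi)$ to first order about $x_k$. As $|x-x_k|\leq2$, this gives
\[
|F_k(x)|\leq C\alpha_k\Big(\frac{|x_k-y_k|}{|x-x_k|^d}+\frac{D_k^2}{|x-x_k|^{d+1}}\Big)\leq\frac{C\alpha_kD_k^2}{|x-x_k|^{d+1}} .
\]
The integral of the last expression over $\{|x-x_k|\geq4D_k\}$ is $C\alpha_kD_k$. Altogether,
\[
I(\mu)\leq C\sum_k\alpha_kD_k\leq C\,Q(\alpha),
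\]
and the proof of Theorem~\ref{theo:order} is complete.\qed

\section{Proofs: many equal charges}\label{sec:equal}

We now prove Theorem~\ref{theo:equal}. The lower bound compares the cells of a configuration with balls, and the upper bound uses random points. This is the scheme by which the high-dimensional behaviour of quantisation coefficients is found, see \cite{Zador,GL}. Let
\[
r=r_N:=\Big(\frac s{vN}\Big)^{1/n},\qquad\text{so that}\qquad\kappa_dN^{1-1/n}=\frac{ns}{2d}\,Nr .
\]
For $y\in\Bc\setminus\{0\}$ write $\hat y:=y/|y|$. From $|\xi-y|^2=(1-|y|)^2+|y|\,|\xi-\hat y|^2$, valid for $\xi\in S$, we see that
\begin{equation}\label{eq:caps}
\sigma\big(\Bc(y,\rho)\big)\leq(1+o(1))\,\frac vs\,\rho^n\qquad\text{as }\rho\to0,\text{ uniformly in }y\in\Bc .
\end{equation}

\subsection{Minimising configurations}
Let $\mu_N=\frac1N\sum\delta_{x_k}$ be the empirical measure of a minimising configuration. By Theorem~\ref{theo:order}, $I(\mu_N)\to0$. Any weak limit point $\mu$ is therefore supported on $S$, by \eqref{eq:depth}, and satisfies $h_\mu\equiv1$, by \eqref{eq:h}. A measure on $S$ is determined by its Poisson integral, so $\mu_N\to\sigma$.

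Let $U_N(\xi):=\int|\xi-y|^{2-d}\,d\mu_N(y)$ for $\xi\in S$. Since $|\xi-y|\geq\frac12|\xi-\hat y|$ and $d-2<n$, the functions $|\cdot-y|^{2-d}$, $y\in\Bc$, are uniformly integrable on $S$. They thus depend continuously on $y$ as elements of $L^1(S)$. It follows that
\[
U_N\longrightarrow\int|\cdot-y|^{2-d}\,d\sigma(y)=1\qquad\text{in }L^1(S).
\]

Apply \eqref{eq:test} to $f(x):=\min\{r,\min_k|x-x_k|\}$. This function takes values in $[0,r]$ and vanishes at the charges. Hence
\[
I(\mu_N)\geq\frac12\int_SfU_N\,dS=\frac s2\int f\,d\sigma-o(r).
\]
By \eqref{eq:caps},
\[
\int f\,d\sigma=\int_0^r\sigma\{f>\rho\}\,d\rho\geq\int_0^r\Big(1-(1+o(1))\frac{\rho^n}{r^n}\Big)d\rho=\Big(\frac nd-o(1)\Big)r .
\]
Multiplication by $N$ gives \eqref{eq:liminf}.

\subsection{Random configurations}
Let $n\geq3$, and let $\xi,\xi_1,\dots,\xi_N$ be independent with law $\sigma$. Take $N$ so large that $r<1$. Split $K=K_0+K_1$, where $K_0$ is the restriction of $K$ to $\Bc(0,r)$. For $x\in B$ we have $\Ex K(x-\xi)=0$, so centring the terms $K_1(x-\xi_k)$ gives
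\begin{equation}\label{eq:three}
\Ex\Big|\sum_kK(x-\xi_k)\Big|\leq N\,\Ex|K_0(x-\xi)|+N\,|\Ex K_0(x-\xi)|+\big(N\,\Ex|K_1(x-\xi)|^2\big)^{1/2}.
\end{equation}
We integrate the three terms over $B$.

The set $B\cap B(\xi,r)$ lies in a half-ball. So the first term contributes at most $\frac s2Nr$.

By symmetry, $\Ex K_0(x-\xi)$ is parallel to $x$. If $|x-\xi|\leq r$, then $|\hat x-\xi|\leq2r$. Therefore
\[
|\Ex K_0(x-\xi)|\leq\Ex|K_0(x-\xi)\cdot\xi|+2r\,\Ex|K_0(x-\xi)| .
\]
Using polar coordinates in the same half-ball, we find that the second term contributes at most $N(vr+sr^2)$.

For the third term let $a:=\max(r,1-|x|)$. By \eqref{eq:caps} there is $\rho_0=\rho_0(d)>0$ such that $\sigma(\Bc(x,\rho))\leq2v\rho^n/s$ for $\rho\leq\rho_0$. As $|K(z)|=|z|^{-n}$,
\[
\Ex|K_1(x-\xi)|^2\leq\int_a^\infty2n\,\rho^{-2n-1}\,\sigma\big(\Bc(x,\rho)\big)\,d\rho\leq\frac{4v}s\,a^{-n}+\rho_0^{-2n}.
\]
Recall that $Nv/s=r^{-n}$. The contribution of the third term is thus at most
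\[
2s\,r^{-n/2}\int_0^\infty\max(r,t)^{-n/2}\,dt+C\sqrt N=\frac{2n}{n-2}\,vNr+C\sqrt N .
\]
Since $n\geq3$, this is at most $(6v+o(1))Nr$.

The integral of \eqref{eq:three} is therefore bounded by
\[
\Big(\frac s2+7v+o(1)\Big)Nr=\Big(1+\frac1n\Big)\Big(1+\frac{14v}s+o(1)\Big)\kappa_dN^{1-1/n}.
\]
Finally, \eqref{eq:wallis} and $W_n\leq W_{n-1}$ give $v/s=W_n/\pi\leq(2\pi n)^{-1/2}$. As $14<6\sqrt{2\pi}$, this proves \eqref{eq:limsup} and completes the proof of Theorem~\ref{theo:equal}.\qed

\appendix

\section{Two technical results}

\subsection{Proof of Lemma~\ref{lemma:weak}}\label{app:weak}
Extend $g$ by zero outside $B$. Write $\tau(w):=1-|w|$ and $B_j(w):=B(w,2^j\tau(w))$. By \eqref{eq:bracket},
\[
[w,z]^{-d}\leq2^d\sum_{j\geq0}\big(2^j\tau(w)\big)^{-d}\,1_{B_j(w)}(z).
\]
So the set in the lemma is contained in $\bigcup_{j\geq0}A_j$, where
\[
A_j:=\Big\{w\in B:\int_{B_j(w)}g\,dz>c\,\lambda\,2^{-j/2}\big(2^j\tau(w)\big)^d\Big\},\qquad c:=2^{-d}(1-2^{-1/2}).
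\]

Fix $j$. Vitali's covering lemma provides points $w_i\in A_j$ with pairwise disjoint balls $B_j(w_i)$ and the following property: for each $w\in A_j$, the ball $B_j(w)$ meets some $B_j(w_i)$ with $\tau(w)\leq2\tau(w_i)$. Put $R_i:=2^j\tau(w_i)$. Then $A_j$ is covered by the sets
\[
\big\{w\in B:\ |w-w_i|\leq3R_i,\ \ \tau(w)\leq2^{1-j}R_i\big\}.
\]
Any sphere meets a ball of radius $3R_i$ in a set of area at most $CR_i^n$. Hence the $i$-th of these sets has volume at most $C2^{-j}R_i^d$, and
\[
\vol A_j\leq C\,2^{-j}\sum_iR_i^d\leq\frac{C\,2^{-j/2}}\lambda\int_Bg\,dz .
\]
Summation over $j$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lemma:curve}}\label{app:curve}
We start from the classical fact that there is a map of $[0,1]$ onto $[0,1]^n$ which preserves Lebesgue measure and is H\"older continuous with exponent $1/n$. For $n=1$ this is the identity, and for $n\geq2$ the Peano curve has these properties \cite{Milne}.

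The radial projections of the faces of the cube $[-1,1]^d$ are closed sets $S_1,\dots,S_{2d}$ which cover $S$. Each of them is a bi-Lipschitz image of $[0,1]^n$. So there are $\frac1n$-H\"older curves $\gamma_i$ from $[0,1]$ onto $S_i$ which send Lebesgue measure to measures comparable to $\sigma|_{S_i}$.

Since adjacent faces have points in common, we can concatenate finitely many subarcs of the $\gamma_i$, run forwards or backwards, into a continuous curve $\gamma_0:[0,T]\to S$ which traverses each $\gamma_i$ completely at least once. This curve is again $\frac1n$-H\"older. It sends Lebesgue measure to $q\,\sigma$, where $q$ is a Borel function with $c\leq q\leq C$. It therefore sends the probability measure $dt/q(\gamma_0(t))$ to $\sigma$. The distribution function $\psi:[0,T]\to[0,1]$ of this measure is bi-Lipschitz, and $\gamma:=\gamma_0\circ\psi^{-1}$ has the required properties.\qed

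\end{document}
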